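\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathfrak M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Optimal posterior contraction in the Shape Invariant Model:\\
minimax rates for the law, the shape and the shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
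\maketitle

\begin{abstract}
We study the Shape Invariant Model, in which $n$ copies of a periodic function
$f^0$ are translated according to an unknown law $g^0$ and observed in white
noise. Let $f^0$ and $g^0$ have Sobolev smoothness $s$ and $\nu$. We show that the
minimax Hellinger rate for the law of one curve is exactly $n^{-a/(2a+1)}$, where
$a=s+\min(s,\nu)+1/2$, and that it is $n^{-s/(2s+1)}$ when $g^0$ is arbitrary.
The minimax $L^2$ rates for $f^0$ and $g^0$ are $(\log\log n/\log n)^s$ and
$(\log\log n/\log n)^\nu$, and we give the exact constants. The rate for $f^0$
needs no assumption on $g^0$, and it does not become polynomial when the error is
measured up to translation.

We construct a prior, independent of $s$ and $\nu$, whose posterior attains the
rates for $f^0$ and $g^0$ exactly and the rate for the law within a factor
$\sqrt{\log n}$. A second prior attains all three rates exactly when a Sobolev
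ball containing $g^0$ is known.
\end{abstract}

\section{Introduction}

The Shape Invariant Model (SIM) describes a sample of curves that share one
unknown shape $f^0$. Each curve is a copy of $f^0$, translated by an unobserved
random shift and corrupted by white noise. If the law $g^0$ of the shifts is
known, recovering $f^0$ is a deconvolution problem \cite{BiG10}. Here $g^0$ is
unknown too, so there are three objects to estimate: $f^0$, $g^0$, and the law
$\PP_{f^0,g^0}$ of one curve.

Bontemps and Gadat studied this problem in \cite{BG1,BG2}, whose material was
published as \cite{BG14}. They obtained polynomial posterior contraction rates
for the law, logarithmic rates for $f^0$ and $g^0$, and logarithmic lower bounds.
Their result on $f^0$ needs a lower bound on every Fourier coefficient of $g^0$,
their prior needs the smoothness of $g^0$, and their upper and lower bounds do
not match. They left open the minimax rate for the law, and they conjectured a
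polynomial rate for $f^0$ up to translation. We know of no later improvement of
their posterior rates, or of their bounds for the shape and the law. The model
has since been much studied under the name of multi-reference alignment, but in
other regimes: fixed dimension and large noise \cite{BRW20,ABL19}, band-limited
signals with Fourier coefficients bounded from below \cite{DFZ24}, or compactly
supported signals on Euclidean space \cite{ALSS25}. The estimation of $g^0$ alone
is closely related to the problem solved in \cite{Gol02,CG23}; see
Section~\ref{sec:link}.

We determine the three minimax rates and construct posteriors that attain them.
Two observations do most of the work. First, the $\chi^2$ divergence between two
laws of the model is bounded by a weighted $\ell^2$ distance between Fourier
coefficients, and the weights are themselves small at high frequencies. This
makes the model much smaller than its parameter space. Second, discarding some
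frequencies of the data leaves an exact SIM with the same shift law. This allows
adaptation to the smoothness of $g^0$.

Section~\ref{sec:model} contains the model, the priors and the main results.
Section~\ref{sec:law} treats contraction around the law. Section~\ref{sec:ident}
treats identifiability and the recovery of $f^0$ and $g^0$. The lower bounds are
proved in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists what remains
open.

\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Shape Invariant Model}
The data $\bY=(Y^{(1)},\dots,Y^{(n)})$ are given by
\[
dY^{(j)}(t)=f^0(t-\tau_j)\,dt+dW_j(t),\qquad t\in[0,1],
\]
where $f^0$ is complex valued and $1$-periodic, the $\tau_j$ have law $g^0$, the
$W_j$ are standard complex Brownian motions, and all these variables are
independent.

\paragraph{Functional setting and Fourier analysis}
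Let $e_k(t)=e^{2\pi\ii kt}$. We identify $f=\sum_k\theta_ke_k$ with
$\theta\in\ell^2(\Z)$. Let $\M$ be the set of probability measures on the circle
$\mathbb R/\Z$, with the weak topology. We write $c_k(g)=\int e_{-k}\,dg$ and
$\|g-g'\|^2=\sum_k|c_k(g)-c_k(g')|^2$. For $s,\nu,A,b,R>0$ with $2b^2<R^2$, put
\[
\cF_s(b,R)=\Big\{f:\ \theta_1\ge b,\ \sum_k(1+|k|^{2s})|\theta_k|^2\le R^2\Big\},
\qquad
\M_\nu(A)=\Big\{g\in\M:\ \sum_k|k|^{2\nu}|c_k(g)|^2\le A^2\Big\}.
\]
As in \cite{BG2}, taking $\theta_1$ real and positive fixes the origin of the
shifts. To cover arbitrary shift laws we also allow the value $\nu=-1/2$, with
the convention $\M_{-1/2}(A)=\M$. Throughout,
\[
\Theta=\cF_s(b,R)\times\M_\nu(A),\qquad a=s+(s\wedge\nu)+\tfrac12,\qquad
\epsilon_n=n^{-a/(2a+1)},\qquad L_n=\frac{\log n}{\log\log n}.
\]
The letter $C$ and the symbols $\lesssim$, $\asymp$ involve constants that depend
only on $(s,\nu,b,R,A)$ and may change from line to line. We always take $n$
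large.

\paragraph{Mixture model}
The Fourier coefficients of a generic curve $Y$ are
$Y_k=\theta_ke^{-2\pi\ii k\tau}+\xi_k$, where the $\xi_k$ are independent with
density $\pi^{-1}e^{-|z|^2}$ on $\C$. Let $\QQ$ be the law of $(\xi_k)_{k\in\Z}$
and let $(\theta\bullet\tau)_k=\theta_ke^{-2\pi\ii k\tau}$. The law
$\PP_{f,g}=\PP_{\theta,g}$ of $Y$ has the $\QQ$-density
\[
p_{\theta,g}=\int\cE_{\theta\bullet\tau}\,dg(\tau),\qquad
\cE_u(Y)=\exp\big(2\re\langle Y,u\rangle-\|u\|^2\big).
\]
We use $d_H^2(\PP,\PP')=\int(\sqrt p-\sqrt{p'})^2d\QQ$ and
$\chi^2(\PP\|\PP')=\int(p-p')^2/p'\,d\QQ$, and we recall that $d_{KL}\le\chi^2$.
We abbreviate $\PP_{f^0,g^0}$ to $\PP_0$.

\paragraph{Bayesian framework}
Our priors are discrete. A \emph{coded prior} consists of a countable set of
labels $x$, a pair $(f_x,g_x)$ for each label, and a cost $\Gamma(x)$ such that
\begin{equation}\label{eq:coded}
\sum_xe^{-4\Gamma(x)}\le1,\qquad \theta_1(f_x)>0,\qquad
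\#\{k:\theta_k(f_x)\ne0\}\le\Gamma(x).
\end{equation}
The label $x$ has prior probability proportional to $e^{-16\Gamma(x)}$. We write
$\PP_x$ and $p_x$ for its law and density. We say that the posterior
\emph{concentrates on} the sets $B_n=B_n(f^0,g^0)$ if
$\sup_{(f^0,g^0)\in\Theta}\EE_0\,\Pi(B_n^c\mid\bY)\to0$.

\subsection{Prior distributions}\label{sec:priors}

\paragraph{A dictionary of sequences}
A \emph{description} of $u\in\C^\Z$ consists of integers $m\ge0$ and $K\ge1$, a
finite set $S\subset\Z$, and, for each $k\in S$, an integer $j_k\ge0$ and a
number $z_k\in\Z+\ii\Z$, such that $u_k=2^{-m-j_k}z_k$ on $S$ and $u_k=0$
elsewhere. Its length is
\[
m+K+\sum_{k\in S}\big\{1+\log(1+|k|/K)+j_k+\log(1+|z_k|)\big\}.
\]
Let $\cD$ be the set of sequences that have a description, and let $\Lambda(u)$
be the smallest length of a description of $u$. We check in the Appendix that
$\sum_{u\in\cD}e^{-4\Lambda(u)}\le1$.

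\paragraph{A prior that does not depend on $n$}
For $t\in\ell^2(\Z)$ define
\[
\mu_t(k)=|t_k|^2+|t_{-k}|^2,\qquad
\kappa_t=\sum_{m\ge0}\frac{6^m}{m!}\,\mu_t^{*m},
\]
where $*$ is convolution on $\Z$ and $\mu_t^{*0}=\delta_0$. The sequence
$\kappa_t$ is summable, and it is positive everywhere if $t_1\neq0$.

Fix a nonempty closed convex set $\cG\subset\M$. The labels of the prior
$\Pi^\cG$ are the elements $x=(\theta,\zeta)$ of
$\cX=\{(\theta,\zeta)\in\cD^2:\theta_1>0\}$, with cost
$\Gamma_0(x)=\Lambda(\theta)+\Lambda(\zeta)$. The shape $f_x$ has coefficients
$\theta$, and
\begin{equation}\label{eq:proj}
g_x=\operatorname*{arg\,min}_{g\in\cG}\ \sum_k\kappa_\theta(k)\,|c_k(g)-\zeta_k|^2 .
\end{equation}
The map $g\mapsto c(g)$ is affine, continuous and injective from the compact set
$\cG$ into the Hilbert space $\ell^2(\kappa_\theta)$. So \eqref{eq:proj} is the
projection on a closed convex set, and $g_x$ is well defined. The two cases of
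interest are $\cG=\M$ and $\cG=\M_\nu(A)$.

\paragraph{Adaptive prior}
Put $\ell_n=\lfloor L_n/4\rfloor$, $J=\lceil(\log\log n)^2\rceil$, and
\[
\cG_j=\Big\{g\in\M:\ \sum_{|k|>\ell_n}|c_k(g)|^2\le2^{-j}\Big\},\qquad 1\le j\le J.
\]
These sets are convex and compact. The labels of the prior $\Pi_n^\star$ are the
nodes of a forest of depth $J$. The roots, at depth $0$, are the $x\in\cX$ with
$\Gamma_0(x)\le n$, and they carry the same pairs as under $\Pi^\M$.

For a root $x$, let $S_x$ be the set of frequencies of $f_x$. Let $\cT_x$ be the
set of sequences $\theta'$ supported in $S_x$, with $\theta'_1>0$, such that the
real and imaginary parts of each $\theta_k'$ are multiples of $1/(n(1+|k|))$ in
$[-n,n]$. In the tree of $x$, a node $v$ of depth $j<J$ has one child for each
$\theta'\in\cT_x$. This child carries $(\theta',g')$, where $g'$ is a fixed
maximiser of
\begin{equation}\label{eq:ripr}
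g\longmapsto\int\log p_{\theta',g}\,d\PP_v\qquad\text{over }g\in\cG_{j+1}.
\end{equation}
A maximiser exists by dominated convergence, since
$|\log p_{\theta',g}|\le2\|\theta'\|\,\|(Y_k)_{k\in S_x}\|+\|\theta'\|^2$. A node
$v$ of depth $j$ in the tree of $x$ has cost
\[
\Gamma(v)=J(J+1-j)\,h_x,\qquad h_x=8\,\Gamma_0(x)\log n .
\]
Let $K\le n$ be the integer in a shortest description of $f_x$. Since
$1+|k|\le K(1+|k|/K)$,
\begin{equation}\label{eq:children}
\log\#\cT_x\le\sum_{k\in S_x}2\log\big(3n^2(1+|k|)\big)\le h_x .
\end{equation}
Hence $\sum_ve^{-4\Gamma(v)}\le\sum_x(J+1)e^{-3Jh_x}\le\sum_xe^{-4\Gamma_0(x)}\le1$,
and \eqref{eq:coded} holds. The prior $\Pi_n^\star$ depends on none of
$s,\nu,b,R,A$.

\subsection{Main results}

\begin{theo}\label{th:adaptive}
Let $s>0$ and $\nu>0$. There is a constant $M$ such that the posterior of
$\Pi_n^\star$ concentrates on the pairs $(f,g)$ that satisfy
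\[
\|f-f^0\|\le ML_n^{-s},\qquad\|g-g^0\|\le ML_n^{-\nu},\qquad
d_H(\PP_{f,g},\PP_0)\le M\epsilon_n\sqrt{\log n}.
\]
\end{theo}

The priors $\Pi^\cG$ remove the factor $\sqrt{\log n}$. Write
$g^{[n]}=\sum_{|k|\le\ell_n}c_k(g)e_k$.

\begin{theo}\label{th:exact}
Let $s>0$, let $\nu>0$ or $\nu=-1/2$, and let $\cG\supset\M_\nu(A)$. There is a
constant $M$ such that the posterior of $\Pi^\cG$ concentrates on each of the
following sets.
\begin{enumerate}
\item[i)] $\{d_H(\PP_{f,g},\PP_0)\le M\epsilon_n\}$.
\item[ii)] $\{\|f-f^0\|\le ML_n^{-s}\}$, provided that $\nu>0$ or $s>1/2$.
\item[iii)] $\{\|g^{[n]}-g^0\|\le ML_n^{-\nu}\}$, provided that $\nu>0$. If
moreover $\cG=\M_\nu(A)$, then $g^{[n]}$ can be replaced by $g$.
\end{enumerate}
\end{theo}

The same arguments show that identifiability needs no condition on $g$, whereas
\cite[Theorem~2.2]{BG2} assumes that no $c_k(g)$ vanishes.

\begin{theo}\label{th:ident}
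The map $(f,g)\mapsto\PP_{f,g}$ is injective on
$\{f\in L^2:\theta_1>0\}\times\M$.
\end{theo}

The rates $\epsilon_n$, $L_n^{-s}$ and $L_n^{-\nu}$ are optimal. Let
$d_F(f,f')=\inf_\tau\|f(\cdot-\tau)-f'\|$ be the Fr\'echet distance. The infima
below are over all estimators.

\begin{theo}\label{th:minimax}
Let $s>0$, and let $\nu>0$ or $\nu=-1/2$.
\begin{enumerate}
\item[i)] $\displaystyle\inf_{\hat\PP}\sup_\Theta\EE\,d_H^2(\hat\PP,\PP_{f,g})
\asymp n^{-2a/(2a+1)}$.
\item[ii)] As $n\to\infty$, and with $\nu>0$ for the second limit,
\[
L_n^{2s}\inf_{\hat f}\sup_\Theta\EE\|\hat f-f\|^2\longrightarrow R^2-2b^2,
\qquad
L_n^{2\nu}\inf_{\hat g}\sup_\Theta\EE\|\hat g-g\|^2\longrightarrow A^2 .
\]
Both limits are attained by estimators that depend on none of $s,\nu,b,R,A$.
\item[iii)] If $s>1$, the first limit in ii) also holds for the loss $d_F^2$. For
$s=1$ the minimax risk for $d_F^2$ is $\asymp L_n^{-2}$, and for $s<1$ it is
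$\gtrsim L_n^{-2}$.
\end{enumerate}
\end{theo}

Two complements are needed for a comparison with \cite{BG2}, where the true pair
is fixed and the result on $f^0$ assumes that
\begin{equation}\label{eq:inverse}
|c_k(g^0)|\ge\gamma|k|^{-\beta}\quad(k\ne0),\qquad
\text{for some }\gamma>0,\ \beta>\nu+\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:compl}
Let $\nu>0$.
\begin{enumerate}
\item[i)] Let $r_n=o(L_n^{-\nu})$ and $f^0=be_1$. For every sequence of possibly
randomised estimators $\hat g_n$, there is a fixed $g^0\in\M_\nu(A)$ such that
$\limsup_n\PP_0^{\otimes n}(\|\hat g_n-g^0\|>r_n)\ge1/2$.
\item[ii)] Let $\beta>1\vee(\nu+1/2)$ and let $\gamma$ be small enough. The
minimax risk for $\|\hat f-f\|^2$ over the part of $\Theta$ that satisfies
\eqref{eq:inverse} is still $\asymp L_n^{-2s}$.
\end{enumerate}
\end{proposition}

\noindent These results compare with the earlier ones as follows.
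\begin{itemize}
\item \emph{The shape.} For $s\ge1$, $\nu>1$, known $(\nu,A)$, and under
\eqref{eq:inverse}, the proof of \cite[Theorem~2.3 ii)]{BG2} bounds
$\|f-f^0\|^2$ by $(\log n)^{-4s\nu/(2s+2\beta+1)}$ (the square is missing from
the statement). This exponent is less than $2s$ in absolute value, so our bound
$L_n^{-2s}$ is smaller by a power of $\log n$. The lower bound in \cite{BG2} is
$(\log n)^{-2s-2}$. Theorem~\ref{th:minimax} iii) disproves the conjecture of a
polynomial rate for $d_F$ over Sobolev balls.
\item \emph{The shifts.} The rate $(\log n)^{-\nu}$ is stated in
\cite[Theorem~2.3 i)]{BG2}. Proposition~\ref{prop:compl} i), applied to a
posterior draw with $r_n=(\log n)^{-\nu}(\log\log n)^{\nu/2}$, shows that no
prior achieves it for every $g^0$. The cut-off used there solves
$k\log k\asymp\log n$, so it has order $L_n$ rather than $\log n$, and that
argument really leads to $L_n^{-\nu}$. Theorem~\ref{th:adaptive} obtains this
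rate without knowing $\nu$ or $A$.
\item \emph{The law.} Up to logarithms, the rate in \cite[Theorem~2.1]{BG2} has
exponent $\frac\nu{2\nu+1}\wedge\frac s{2s+2}\wedge\frac38$. For $s,\nu\ge1$ the
optimal exponent $a/(2a+1)$ is at least $5/12$. For arbitrary $g^0$,
\cite{BG1} gives $n^{-s/(2s+2)}\log n$, with a prior that depends on $s$ when
$s>3$. The prior $\Pi^\M$ gives the optimal rate $n^{-s/(2s+1)}$ for every
$s>0$.
\end{itemize}

\section{Contraction of the posterior around the law}\label{sec:law}

\subsection{Two bounds on the $\chi^2$ divergence}

A \emph{word} of length $|\omega|=m\ge0$ is a sequence
$\omega=((k_1,\sigma_1),\dots,(k_m,\sigma_m))$ of letters from $\Z\times\{-1,1\}$.
Put $d(\omega)=\sum_l\sigma_lk_l$. Let $\theta^\omega$ be the product over $l$ of
$\theta_{k_l}$ if $\sigma_l=1$ and of $\overline{\theta_{k_l}}$ if $\sigma_l=-1$.
Define the pseudo-distance $\Delta$ between $(\theta,g)$ and $(\theta',g')$ by
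\begin{equation}\label{eq:Delta}
\Delta^2=\sum_\omega\frac{3^{|\omega|}}{|\omega|!}\,
\big|\theta^\omega c_{d(\omega)}(g)-\theta'^{\,\omega}c_{d(\omega)}(g')\big|^2 .
\end{equation}
The next lemma is a version of the known comparison between divergences of
Gaussian mixtures and their moment tensors \cite{BRW20,DWYZ23}.

\begin{lemma}\label{lem:chi}
For all $\theta,\theta'\in\ell^2(\Z)$ and $g,g'\in\M$, we have
$\chi^2(\PP_{\theta,g}\|\PP_{\theta',g'})\le e^{3\|\theta'\|^2}\Delta^2$.
\end{lemma}

\begin{proof}
All norms $\|\cdot\|_q$ here are in $L^q(\QQ)$. The variable
$2\re\langle Y,u\rangle$ is centred Gaussian with variance $2\|u\|^2$. Hence
$\int\cE_u\cE_{u'}d\QQ=e^{2\re\langle u,u'\rangle}$ and
$\int\cE_u^{-2}d\QQ=e^{6\|u\|^2}$. Moreover,
\[
(2\re\langle u,u'\rangle)^m=\sum_{|\omega|=m}u^\omega\,\overline{u'^{\,\omega}},
\qquad
\int(\theta\bullet\tau)^\omega dg(\tau)=\theta^\omega c_{d(\omega)}(g).
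\]
Expanding the exponential, which is an absolutely convergent operation, gives
$\Delta=\|p_{\sqrt3\theta,g}-p_{\sqrt3\theta',g'}\|_2$.

Nelson's hypercontractivity theorem \cite{Nel73} states that the
Ornstein--Uhlenbeck operator, which maps $\cE_u$ to $\cE_{\rho u}$, has norm $1$
from $L^2(\QQ)$ to $L^4(\QQ)$ when $\rho^2\le1/3$. Thus
$\|p_{\theta,g}-p_{\theta',g'}\|_4\le\Delta$. By convexity of $z\mapsto z^{-2}$,
we also have $\|1/p_{\theta',g'}\|_2\le e^{3\|\theta'\|^2}$. The Cauchy--Schwarz
inequality concludes the proof.
\end{proof}

Write $|c(g)|^2$ for the sequence $(|c_k(g)|^2)_k$.

\begin{proposition}\label{prop:lip}
If $t\in\ell^2(\Z)$ and $|\theta_k|\vee|\theta_k'|\le|t_k|$ for all $k$, then
\[
\Delta^2\le12\sum_k\big(\kappa_t*|c(g)|^2\big)(k)\,|\theta_k-\theta_k'|^2
+2\sum_k\kappa_{\theta'}(k)\,|c_k(g)-c_k(g')|^2 .
\]
\end{proposition}

\begin{proof}
We pass through the pair $(\theta',g)$. For $|\omega|=m\ge1$, telescoping and the
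Cauchy--Schwarz inequality give
\[
|\theta^\omega-\theta'^{\,\omega}|^2\le
m\sum_{l=1}^m|\theta_{k_l}-\theta'_{k_l}|^2\prod_{l'\ne l}|t_{k_{l'}}|^2 .
\]
Multiply by $|c_{d(\omega)}(g)|^2$ and sum over the words of length $m$. As
$\mu_t$ and $|c(g)|^2$ are even, the result is at most
\[
2m^2\sum_k|\theta_k-\theta_k'|^2\,\big(\mu_t^{*(m-1)}*|c(g)|^2\big)(k).
\]
Since $3^mm^2/m!\le3\cdot6^{m-1}/(m-1)!$, the squared distance from $(\theta,g)$
to $(\theta',g)$ is at most half of the first term of the statement. The squared
distance from $(\theta',g)$ to $(\theta',g')$ equals
\[
\sum_k\sum_m\frac{3^m}{m!}\,\mu_{\theta'}^{*m}(k)\,|c_k(g)-c_k(g')|^2,
\]
which is at most half of the second term. The triangle inequality concludes.
\end{proof}

\subsection{Approximation by the dictionary}

For a nonnegative sequence $w$, let $N_p(w)=\sum_k(1+|k|)^{2p}w_k$ if $p>0$, and
let $N_{-1/2}(w)=\sup_kw_k$. Since $1+|k+l|\le(1+|k|)(1+|l|)$, we have for $p>0$
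\begin{equation}\label{eq:algebra}
N_p(w*w')\le N_p(w)N_p(w'),\qquad N_p(\kappa_t)\le\exp\big(12N_p(|t|^2)\big).
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:quant}
Let $p,q\in(0,\infty)\cup\{-1/2\}$, not both equal to $-1/2$. Let $u\in\C^\Z$ and
$w\ge0$ satisfy $N_p(|u|^2)\le B$ and $N_q(w)\le B$. For every integer $K\ge1$
there is $u^*\in\cD$ such that
\[
\Lambda(u^*)\le C'K,\qquad\sum_kw_k|u_k-u_k^*|^2\le C'K^{-2p-2q-1},
\]
where $C'$ depends only on $p,q,B$. The real and imaginary parts of $u^*$ are
obtained by rounding those of $u$ towards zero, and
$|u_1-u_1^*|\le2K^{-p-1/2}$.
\end{lemma}

\begin{proposition}\label{prop:approx}
Let $(f^0,g^0)\in\Theta$ and $g^0\in\cG$. For every integer $K\ge C$, the prior
$\Pi^\cG$ has a label $x^*$ with $\Gamma_0(x^*)\lesssim K$ and
$\chi^2(\PP_0\|\PP_{x^*})\lesssim K^{-2a}$.
\end{proposition}

\begin{proof}
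We have $N_s(|\theta^0|^2)\le C$ and $N_\nu(|c(g^0)|^2)\le C$. By
\eqref{eq:algebra}, $N_s(\kappa_{\theta^0})\le C$. Therefore
$w=\kappa_{\theta^0}*|c(g^0)|^2$ satisfies $N_{s\wedge\nu}(w)\le C$. This follows
from \eqref{eq:algebra} if $\nu>0$, and from $|c_k(g^0)|\le1$ if $\nu=-1/2$.

Apply Lemma~\ref{lem:quant} to $\theta^0$ and $w$, with $(p,q)=(s,s\wedge\nu)$.
It gives $\theta^*$ with $|\theta_k^*|\le|\theta_k^0|$ for all $k$, with
$\theta_1^*>0$ for $K\ge C$, and with
$\sum_kw_k|\theta_k^0-\theta_k^*|^2\lesssim K^{-2a}$. Apply the lemma again to
$c(g^0)$ and the weights $\kappa_{\theta^*}\le\kappa_{\theta^0}$, with
$(p,q)=(\nu,s)$. It gives $\zeta^*$ with
\[
\sum_k\kappa_{\theta^*}(k)\,|c_k(g^0)-\zeta_k^*|^2\lesssim K^{-2s-2\nu-1}\le K^{-2a}.
\]
Put $x^*=(\theta^*,\zeta^*)$. The projection \eqref{eq:proj} is $1$-Lipschitz and
fixes $c(g^0)$, so the last bound also holds with $c(g_{x^*})$ in place of
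$\zeta^*$. We conclude by Lemma~\ref{lem:chi} and Proposition~\ref{prop:lip} with
$t=\theta^0$.
\end{proof}

\subsection{Contraction rate}

The next lemma follows the resolvability bounds of \cite{BC91} and the
square-root argument of \cite{WLP07}.

\begin{lemma}\label{lem:oracle}
Let $\Pi$ be a coded prior, $x^*$ a label, and
$D\ge\Gamma(x^*)+n\chi^2(\PP_0\|\PP_{x^*})$. Then
\[
\EE_0\,\Pi\big(\Gamma(x)+nd_H^2(\PP_x,\PP_0)>20D\mid\bY\big)\le2e^{-D}.
\]
\end{lemma}

\begin{proof}
Let $Z_x=\prod_j(p_x/p_0)(Y^{(j)})$. We have
$\EE_0Z_{x^*}^{-1}=(1+\chi^2(\PP_0\|\PP_{x^*}))^n\le e^D$, so
$Z_{x^*}\ge e^{-2D}$ outside an event of probability at most $e^{-D}$. A
posterior probability is at most its own square root. Hence, when
$Z_{x^*}\ge e^{-2D}$,
\[
\Pi(\{x\}\mid\bY)\le
\Big(\frac{e^{-16\Gamma(x)}Z_x}{e^{-16\Gamma(x^*)}Z_{x^*}}\Big)^{1/2}
\le e^{9D-8\Gamma(x)}\sqrt{Z_x}.
\]
Now $\EE_0\sqrt{Z_x}\le\exp(-nd_H^2(\PP_x,\PP_0)/2)$. For the labels in the event
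of the statement, the right-hand side above thus has expectation at most
$e^{-D}e^{-4\Gamma(x)}$. Sum over $x$ and use \eqref{eq:coded}.
\end{proof}

\begin{proof}[Proof of the Hellinger bounds in Theorems~\ref{th:adaptive},
\ref{th:exact} and \ref{th:minimax}]
We show that the posterior concentrates on
\begin{equation}\label{eq:good}
\big\{x:\ \Gamma(x)+nd_H^2(\PP_x,\PP_0)\le20D_n\big\},\qquad
D_n=\begin{cases}Cn\epsilon_n^2&\text{for }\Pi^\cG,\\
Cn\epsilon_n^2\log n&\text{for }\Pi_n^\star.\end{cases}
\end{equation}
For $\Pi^\cG$, use Proposition~\ref{prop:approx} with
$K=\lceil n^{1/(2a+1)}\rceil$, and then Lemma~\ref{lem:oracle}.

For $\Pi_n^\star$, put $\lambda_n=J^2\log n$ and
$K=\lceil(n/\lambda_n)^{1/(2a+1)}\rceil$. The label $x^*$ of
Proposition~\ref{prop:approx}, with $\cG=\M$, is a root of the forest. Both its
cost and $n\chi^2(\PP_0\|\PP_{x^*})$ are
\[
\lesssim K\lambda_n\lesssim n\epsilon_n^2\,\lambda_n^{2a/(2a+1)}
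\lesssim n\epsilon_n^2\log n,
\]
and Lemma~\ref{lem:oracle} applies again.

Finally, let $\hat\PP$ be the posterior mean of $\PP_x$ under $\Pi^\M$. By
convexity of $d_H^2$,
$\EE_0d_H^2(\hat\PP,\PP_0)\le20D_n/n+4e^{-D_n}\lesssim\epsilon_n^2$. This is the
upper bound in Theorem~\ref{th:minimax}~i).
\end{proof}

\section{Identifiability and recovery of the functional parameters}\label{sec:ident}

\subsection{Identifiability and stability}

The first harmonic can be used to cancel the shift at every other frequency. Put
\[
T_k=Y_k\overline{Y_1}^{\,k}\quad(k\ge2),\qquad T_k=Y_kY_1^{|k|}\quad(k\le0),\qquad
U_k=Y_1^k\quad(k\ge1).
\]
Assume $\theta_1>0$. Given $\tau$ the coordinates of $Y$ are independent, and
$\EE(z+\xi_1)^k=z^k$ for every $z\in\C$. Therefore
\begin{equation}\label{eq:means}
\EE T_k=\theta_1^{|k|}\theta_k,\qquad\EE U_k=\theta_1^kc_k(g).
\end{equation}
Since $\EE|\xi_1|^{2k}=k!$, Minkowski's inequality gives
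\begin{equation}\label{eq:vars}
\EE|T_k|^2\le(1+|\theta_k|^2)(1+\theta_1)^{2|k|}\,|k|!,\qquad
\EE|U_k|^2\le(1+\theta_1)^{2k}\,k! .
\end{equation}
The conditional law of $(|Y_k|^2)_k$ does not depend on $\tau$. These variables
are therefore independent, with mean $1+|\theta_k|^2$ and variance
$1+2|\theta_k|^2$.

We also use an elementary inequality. If $H^2=d_H^2(\PP,\PP')\le1/2$, then for
every square integrable statistic $T$,
\begin{equation}\label{eq:hcr}
|\EE T-\EE'T|^2\le4H^2(\Var T+\Var'T).
\end{equation}
Indeed, let $\delta=|\EE T-\EE'T|$ and let $m$ be the midpoint of the two means.
Writing $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$ in $\int(T-m)(p-p')\,d\QQ$,
we get $\delta^2\le2H^2(\Var T+\Var'T+\delta^2/2)$, which implies \eqref{eq:hcr}.

\begin{proposition}\label{prop:stab}
Let $\theta_1^0\ge b$, $\|f^0\|\le R$ and $g^0\in\M$. Let $f\in L^2$ with
$\theta_1>0$, let $g\in\M$, and assume that $H=d_H(\PP_{f,g},\PP_0)$ satisfies
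$H^2\le1/2$. Then, for every finite $S\subset\Z$ and every $k\in\Z$,
\begin{align}
\Big|\sum_{l\in S}\big(|\theta_l|^2-|\theta_l^0|^2\big)\Big|
&\le C\sqrt{\#S}\;H,\label{eq:energy}\\
|\theta_k-\theta_k^0|+|c_k(g)-c_k(g^0)|&\le C^{|k|+1}\sqrt{|k|!}\;H,
\label{eq:coef}
\end{align}
where $C$ depends only on $b$ and $R$.
\end{proposition}

\begin{proof}
Let $\delta$ be the left-hand side of \eqref{eq:energy}. Inequality
\eqref{eq:hcr} for $\sum_{l\in S}|Y_l|^2$ gives
$\delta^2\le4H^2(2\#S+4R^2+2\delta)$. As $8H^2\delta\le\delta^2/2+16H^2$, this
proves \eqref{eq:energy}.

Taking singletons, we obtain $\sup_k|\theta_k|\le C$ and
$|\theta_1-\theta_1^0|\le CH$. Hence
$|\theta_1^{|k|}-(\theta_1^0)^{|k|}|\le C^{|k|}H$. For $k\ne1$, by
\eqref{eq:means},
\[
(\theta_1^0)^{|k|}(\theta_k-\theta_k^0)
=(\EE_{f,g}T_k-\EE_0T_k)-\theta_k\big(\theta_1^{|k|}-(\theta_1^0)^{|k|}\big).
\]
The first bracket is at most $C^{|k|+1}\sqrt{|k|!}\,H$ in modulus, by
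\eqref{eq:vars} and \eqref{eq:hcr}. It remains to divide by
$(\theta_1^0)^{|k|}\ge b^{|k|}$. The same argument with $U_k$ treats $c_k(g)$ for
$k\ge1$, and $c_{-k}=\overline{c_k}$.
\end{proof}

Theorem~\ref{th:ident} is the case $H=0$ of \eqref{eq:coef}.

\subsection{Contraction of the posterior around $f^0$ and $g^0$}

\begin{proof}[End of the proofs of Theorems~\ref{th:adaptive} and \ref{th:exact}]
In all remaining statements $a>1/2$, so $D_n\le n^{1/2-\alpha}$ for some
$\alpha>0$. Consider a label $x$ in the set \eqref{eq:good}, with pair $(f,g)$,
and let $H=d_H(\PP_x,\PP_0)$. Then
\[
H^2\le n^{-1/2},\qquad\Gamma(x)H^2\le400\,n^{-2\alpha}.
\]

\paragraph{Point 1: Low frequencies}
We have $\ell_n!\le L_n^{L_n/4}\le n^{1/4}$ and $C^{\ell_n}=n^{o(1)}$. By
\eqref{eq:coef},
\begin{equation}\label{eq:low}
\sum_{|k|\le\ell_n}\big(|\theta_k-\theta_k^0|^2+|c_k(g)-c_k(g^0)|^2\big)
\le n^{-1/4+o(1)} .
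\end{equation}

\paragraph{Point 2: High frequencies of $f$}
Apply \eqref{eq:energy} to $S=\{k:|k|>\ell_n,\ \theta_k\ne0\}$, which has at most
$\Gamma(x)$ elements. This gives
\[
\sum_{|k|>\ell_n}|\theta_k|^2\le\sum_{|k|>\ell_n}|\theta_k^0|^2+Cn^{-\alpha}
\lesssim L_n^{-2s}.
\]
Together with \eqref{eq:low}, it proves $\|f-f^0\|\lesssim L_n^{-s}$ for both
priors.

\paragraph{Point 3: High frequencies of $g$ under $\Pi^\cG$}
For $\nu>0$, every $g\in\M_\nu(A)$ satisfies
\begin{equation}\label{eq:tail}
\sum_{|k|>\ell_n}|c_k(g)|^2\le A^2(L_n/4)^{-2\nu}.
\end{equation}
This applies to $g^0$, and to every $g_x$ when $\cG=\M_\nu(A)$. With
\eqref{eq:low}, it completes the proof of Theorem~\ref{th:exact}.

\paragraph{Point 4: High frequencies of $g$ under $\Pi_n^\star$}
Let $j^*$ be the largest integer such that $2^{-j^*}\ge A^2(L_n/4)^{-2\nu}$. For
large $n$ we have $1\le j^*\le J$, and $g^0\in\cG_j$ for $j\le j^*$ by
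\eqref{eq:tail}. A node of depth at least $j^*$ carries a law in $\cG_{j^*}$. In
view of \eqref{eq:low}, it suffices to prove
\begin{equation}\label{eq:depth}
\sup_\Theta\EE_0\,\Pi_n^\star(\text{depth}<j^*\mid\bY)\longrightarrow0 .
\end{equation}

Round the real and imaginary parts of each $\theta_k^0$ towards zero to multiples
of $1/(n(1+|k|))$, and call the result $\bar\theta$. By convexity,
\[
d_{KL}(\PP_0,\PP_{\bar\theta,g^0})\le\|\theta^0-\bar\theta\|^2\le5n^{-2}.
\]
By Pinsker's inequality, the laws of the two samples are at total variation
distance $O(n^{-1/2})$. We may therefore prove \eqref{eq:depth} with the
expectation $\bar\EE$ under $(\bar\theta,g^0)$.

Let $v$ be a node of depth $j<j^*$ in the tree of $x$. Let $\theta'$ be equal to
$\bar\theta$ on $S_x$ and to zero elsewhere. For large $n$ we have
$\theta'\in\cT_x$. Let $v'$ be the corresponding child of $v$, with pair
$(\theta',g')$. Both $g'$ and $g^0$ belong to the convex set $\cG_{j+1}$. So the
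derivative of \eqref{eq:ripr} at $g'$ in the direction $g^0-g'$ is nonpositive:
\begin{equation}\label{eq:evalue}
\int\frac{p_{\theta',g^0}}{p_{v'}}\,p_v\,d\QQ\le1 .
\end{equation}
Differentiation under the integral is allowed because $p_{\theta',g^0}/p_{v'}$
and its inverse are bounded by $\exp(4\|\theta'\|\,\|(Y_k)_{k\in S_x}\|)$.
Inequality \eqref{eq:evalue} is the known property of reverse information
projections \cite{Li99,GHK24}.

The ratio $p_v/p_{v'}$ depends only on $(Y_k)_{k\in S_x}$, and this vector has
the same law under $(\bar\theta,g^0)$ as under $(\theta',g^0)$. Thus
\eqref{eq:evalue} says that $\bar\EE[(p_v/p_{v'})(Y)]\le1$. Since
$\Gamma(v)-\Gamma(v')=Jh_x$,
\[
\bar\EE\,\Pi_n^\star(\{v\}\mid\bY)\le
e^{-16Jh_x}\,\bar\EE\prod_{i=1}^n\frac{p_v}{p_{v'}}(Y^{(i)})\le e^{-16Jh_x}.
\]
By \eqref{eq:children}, the tree of $x$ has at most $Je^{Jh_x}$ nodes of depth
less than $j^*$. Their expected posterior mass, summed over all roots, is at most
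\[
\sum_xJe^{-15Jh_x}\le n^{-1}\sum_xe^{-4\Gamma_0(x)}\le n^{-1}.
\]
This proves \eqref{eq:depth} and Theorem~\ref{th:adaptive}.
\end{proof}

\subsection{Estimators with the exact constants}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:minimax} ii), iii) and
Proposition~\ref{prop:compl} ii)]
Let $\mathsf A_n$ denote the average over the sample. Put
$k_n=\lfloor L_n\rfloor$ and $\delta_n=(\log\log n)^{-1/2}$. Define
\[
\hat\theta_1=\big(\delta_n\vee(\mathsf A_n|Y_1|^2-1)\big)^{1/2},\qquad
\hat\theta_k=\hat\theta_1^{-|k|}\mathsf A_nT_k\ \ (k\ne1),\qquad
\hat c_k=\hat\theta_1^{-k}\mathsf A_nU_k\ \ (k\ge1),
\]
with $\hat c_0=1$ and $\hat c_{-k}=\overline{\hat c_k}$. Let
$\hat f=\sum_{|k|\le k_n}\hat\theta_ke_k$ and
$\hat g=\sum_{|k|\le k_n}\hat c_ke_k$.

Once $\delta_n\le b^2$, we have $\EE|\hat\theta_1^2-\theta_1^2|^2\le C/n$ and
\[
\big|\hat\theta_1^{-|k|}-\theta_1^{-|k|}\big|\le
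|k|\,\delta_n^{-|k|/2-1}\,|\hat\theta_1^2-\theta_1^2| .
\]
For $k\neq1$, write
\[
\hat\theta_k-\theta_k=\hat\theta_1^{-|k|}(\mathsf A_nT_k-\EE T_k)
+\big(\hat\theta_1^{-|k|}-\theta_1^{-|k|}\big)\EE T_k,
\]
and decompose $\hat c_k-c_k$ in the same way. By \eqref{eq:means} and
\eqref{eq:vars},
\[
\sum_{|k|\le k_n}\EE\big(|\hat\theta_k-\theta_k|^2+|\hat c_k-c_k|^2\big)
\le C^{L_n}\delta_n^{-L_n-2}\,\frac{k_n!}{n}
\le C^{L_n}(\log\log n)^{1-L_n/2}.
\]
Here we used $k_n!\le L_n^{L_n}=n(\log\log n)^{-L_n}$. The right-hand side is
smaller than any power of $1/L_n$. The frequencies $|k|>k_n$ contribute at most
$(R^2-2b^2)L_n^{-2s}$ to $\|\hat f-f\|^2$, and at most $A^2L_n^{-2\nu}$ to
$\|\hat g-g\|^2$ when $\nu>0$. Finally, $d_F(\hat f,f)\le\|\hat f-f\|$.
\end{proof}

\section{Frequentist lower bounds}\label{sec:lower}

\subsection{Link with the circular structural model}\label{sec:link}

If $f=be_1$ is known, the only informative statistic is $Y_1$, a random point of
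a circle observed with planar Gaussian noise. For this circular structural model,
Goldenshluger \cite{Gol02} computed the exact asymptotics of the minimax risk and
gave sharp adaptive estimators. Capitao-Miniconi and Gassiat \cite{CG23} allow an
unknown radius and an unknown noise law. The statement on $g$ in
Theorem~\ref{th:minimax}~ii) is the counterpart of their results when $f$ is an
unknown function, and we do not claim that rate as new. We include its short
proof for completeness.

For $f$ we use shapes with two harmonics, as \cite{BG2} does; related examples
appear in \cite{BRW20}. Two hypotheses suffice once the divergence is bounded
through \eqref{eq:Delta}.

\subsection{Lower bounds for the shape and the shifts}

\begin{lemma}\label{lem:match}
Fix $\alpha>0$. Assume that $\|\theta\|,\|\theta'\|\le R$ and that all terms of
\eqref{eq:Delta} with $|\omega|<(1+\alpha)L_n$ vanish. Then
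$d_{TV}(\PP_{\theta,g}^{\otimes n},\PP_{\theta',g'}^{\otimes n})\to0$, uniformly
over such pairs.
\end{lemma}

\begin{proof}
Let $m_0=\lceil(1+\alpha)L_n\rceil$. Since
$\sum_{|\omega|=m}|\theta^\omega|^2=(2\|\theta\|^2)^m$, Lemma~\ref{lem:chi} gives
\[
\chi^2(\PP_{\theta,g}\|\PP_{\theta',g'})\le4e^{3R^2}\sum_{m\ge m_0}\frac{(6R^2)^m}{m!}
\le\frac{C^{m_0}}{m_0!}=n^{-1-\alpha+o(1)} .
\]
Pinsker's inequality concludes.
\end{proof}

Suppose that two hypotheses are at distance $\delta$ for a pseudo-metric, and
that their sample laws are at total variation distance $o(1)$. Then every
estimator has squared risk at least $(1-o(1))\delta^2/4$ under one of them,
because its two squared errors add up to at least $\delta^2/2$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:minimax} ii), iii) and
Proposition~\ref{prop:compl}]
Fix $\alpha>0$. In Points 1 to 3, $K=\lceil(1+\alpha)L_n\rceil$.

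\paragraph{Point 1: The shape}
Let $f_\pm=be_1\pm\rho_Ke_K$ with $\rho_K^2=(R^2-2b^2)/(1+K^{2s})$. These
functions belong to $\cF_s(b,R)$. Only words made of letters of frequency $1$ or
$K$ contribute to \eqref{eq:Delta}. For such a word, let $m_1$ and $m_K$ be the
sums of the signs of the letters of each kind. Then
\begin{equation}\label{eq:parity}
d(\omega)=m_1+Km_K,\qquad|m_1|\le|\omega|,\qquad
\theta_-^\omega=(-1)^{m_K}\theta_+^\omega .
\end{equation}
Take $g$ uniform under both hypotheses. A nonzero term requires $d(\omega)=0$ and
$m_K$ odd, hence $|\omega|\ge K$. By Lemma~\ref{lem:match}, the minimax risk is
at least $(1-o(1))\rho_K^2$. Letting $\alpha\to0$ gives the constant $R^2-2b^2$.

\paragraph{Point 2: The Fr\'echet distance}
For $|\tau|\le1/2$,
\[
\|f_+(\cdot-\tau)-f_-\|^2=4b^2\sin^2(\pi\tau)+4\rho_K^2\cos^2(\pi K\tau)
\ge16b^2\tau^2+4\rho_K^2\cos^2(\pi K\tau).
\]
If $s>1$, then $K\rho_K\to0$. Using $\cos^2z\ge1-z^2$, we get
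$d_F^2(f_+,f_-)\ge4\rho_K^2$ for large $K$, so the constant is unchanged. For any
$s$, separating the cases $|\tau|\le1/(4K)$ and $|\tau|>1/(4K)$ gives
$d_F^2(f_+,f_-)\ge2\rho_K^2\wedge b^2K^{-2}$. This proves iii).

\paragraph{Point 3: The shifts}
Take $f=be_1$ and $g_\pm(t)=1\pm\sqrt2AK^{-\nu}\cos(2\pi Kt)$. For large $K$
these are densities in $\M_\nu(A)$, and $\|g_+-g_-\|^2=4A^2K^{-2\nu}$. Every
contributing word has $|d(\omega)|\le|\omega|$, so the terms with $|\omega|<K$
vanish. Lemma~\ref{lem:match} applies, and $\alpha\to0$ gives the constant $A^2$.

\paragraph{Point 4: A fixed law $g^0$}
Let $\gamma=A\wedge\frac14$. Choose integers $n_i\to\infty$ such that the numbers
$K_i=\lceil2L_{n_i}\rceil$ are strictly increasing and
$r_{n_i}<\gamma2^{-i}K_i^{-\nu}$. For $\eta\in\{-1,1\}^{\mathbb N^*}$ put
\[
g_\eta(t)=1+2\gamma\sum_{i\ge1}\eta_i2^{-i}K_i^{-\nu}\cos(2\pi K_it).
\]
Then $g_\eta\ge1/2$ and $g_\eta\in\M_\nu(A)$. Changing $\eta_i$ moves $g_\eta$ by
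more than $2r_{n_i}$. As in Point 3, it changes the law of a sample of size $n_i$
by $o(1)$ in total variation, uniformly in $\eta$. Let $q_i(\eta)$ be the
probability under $(be_1,g_\eta)$ that $\|\hat g_{n_i}-g_\eta\|>r_{n_i}$. For
independent uniform signs we obtain $\EE_\eta q_i(\eta)\ge1/2-o(1)$. By Fatou's
lemma, $\EE_\eta\limsup_iq_i(\eta)\ge1/2$. Some $\eta$ therefore satisfies
$\limsup_iq_i(\eta)\ge1/2$, which proves Proposition~\ref{prop:compl}~i).

\paragraph{Point 5: The assumption \eqref{eq:inverse}}
Let $K$ be the smallest odd integer larger than $2(1+\alpha)L_n$, and take
$f_\pm$ as in Point 1. Let $l(k)$ be the integer nearest to $k/K$. For $k\ne0$ put
\[
c_k(g_+)=\gamma|k|^{-\beta},\qquad c_k(g_-)=(-1)^{l(k)}c_k(g_+).
\]
For small $\gamma$, both are densities in $\M_\nu(A)$ that satisfy
\eqref{eq:inverse}. If $|\omega|<K/2$, then $l(d(\omega))=m_K$ by
\eqref{eq:parity}. The two signs cancel, and the term of $\omega$ in
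\eqref{eq:Delta} vanishes. So the risk is at least
$(1-o(1))\rho_K^2\asymp L_n^{-2s}$, which proves
Proposition~\ref{prop:compl}~ii).
\end{proof}

\subsection{Lower bound for the law}

We use two standard results from \cite{Tsy09}. By Lemma~2.9 there, for $K\ge8$
the cube $\{0,1\}^K$ contains $N+1$ points at mutual Hamming distance at least
$K/8$, with $N\ge2^{K/8}$. Theorem~2.5 there concerns $N+1\ge3$ hypotheses at
mutual distance at least $2\delta$, whose sample laws have pairwise
Kullback--Leibler divergences at most $(\log N)/16$. It states that every
estimator then makes an error of at least $\delta$, under one of the hypotheses,
with probability bounded below by a positive absolute constant.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:minimax} i)]
Let $I=\{K+1,\dots,2K\}$, $\lambda=\rho K^{-s-1/2}$ and
$\gamma=\rho K^{-\nu-1/2}$, where $\rho\in(0,1]$ is a small constant. For
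$\eta\in\{0,1\}^I$ put
\[
f_\eta=be_1+\lambda\sum_{k\in I}\eta_ke_k,\qquad
g=1-\gamma+\gamma\sum_{|k|<4K}\Big(1-\frac{|k|}{4K}\Big)e_k .
\]
The last sum is a Fej\'er kernel and $\gamma\le1$, so $g$ is a density. For small
$\rho$, all pairs $(f_\eta,g)$ belong to $\Theta$. Write $\PP_\eta$ for their
laws, and note that $K\lambda^2\le1$ and
\[
K\lambda^2(\lambda^2+\gamma^2)\asymp K^{-2a}.
\]

\paragraph{Point 1: Divergences}
Let $t=t'+t''$, where $t'=b\mathbf 1_{\{1\}}$ and $t''=\lambda\mathbf 1_I$. Then
$\kappa_t=\kappa_{t'}*\kappa_{t''}$. The sequence $\mu_{t''}$ is bounded by
$\lambda^2$ and has sum at most $2$, so $\kappa_{t''}\le\delta_0+C\lambda^2$
pointwise. For $k\in I$, we have
$\kappa_{t'}(k)\le\sum_{m\ge K}(12b^2)^m/m!\lesssim\lambda^2$. Hence
$\kappa_t(k)\lesssim\lambda^2$ on $I$. Since $|c_j(g)|\le\gamma$ for $j\neq0$, it
follows that $(\kappa_t*|c(g)|^2)(k)\lesssim\lambda^2+\gamma^2$ on $I$. By
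Lemma~\ref{lem:chi} and Proposition~\ref{prop:lip},
\[
d_{KL}(\PP_\eta,\PP_{\eta'})\lesssim K\lambda^2(\lambda^2+\gamma^2)\lesssim K^{-2a}.
\]

\paragraph{Point 2: Separation}
Let $\eta,\eta'$ be at Hamming distance $h\ge K/8$, and let
$H=d_H(\PP_\eta,\PP_{\eta'})$. We claim that $H^2\gtrsim K^{-2a}$, and we may
assume $H^2\le1/2$. The statistic $\sum_I(\eta_k-\eta_k')|Y_k|^2$ has means that
differ by $\lambda^2h$, and variances at most $3h$. The statistic
$\sum_I(\eta_k-\eta_k')Y_k$ has means that differ by at least $\lambda\gamma h/2$,
because $c_k(g)\ge\gamma/2$ on $I$. Its variances are at most
$h+\lambda^2h^2\le2h$. Applying \eqref{eq:hcr} to both statistics gives
\[
H^2\gtrsim h\lambda^2(\lambda^2+\gamma^2)\gtrsim K^{-2a}.
\]

\paragraph{Point 3: Conclusion}
Take $K=\lceil C_1n^{1/(2a+1)}\rceil$. For $C_1$ large enough, Point 1 gives
$n\,d_{KL}(\PP_\eta,\PP_{\eta'})\le K(\log2)/128\le(\log N)/16$. The two results
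quoted above then apply with $\delta\asymp K^{-a}\asymp\epsilon_n$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The law of a curve is easier to estimate than a function of smoothness $s$ in
white noise. A smooth shift density averages out the high frequencies of $f$,
which are then seen only through products such as $\theta_kc_k(g)$ and
$|\theta_k|^2$. This accounts for the additional smoothness $(s\wedge\nu)+1/2$.
The shape is much harder to estimate. The phase of an isolated harmonic of
frequency $K$ may first appear in a moment of order about $K$, and seeing it then
takes about $K!$ observations. This accounts for the cut-off $L_n$, and measuring
the error up to translation does not lead to a polynomial rate.

Two questions remain. We do not know whether the factor $\sqrt{\log n}$ in
Theorem~\ref{th:adaptive} can be removed; Theorem~\ref{th:exact} removes it only
when $(\nu,A)$ is known or when the draws of $g$ are truncated. For $s<1$, which
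is outside the range considered in \cite{BG2}, we have only shown that the
minimax risk for $d_F^2$ lies between the orders $L_n^{-2}$ and $L_n^{-2s}$. Our
priors were designed for the proofs, and we make no claim about sampling their
posteriors efficiently.

\appendix
\section{Properties of the dictionary}

\begin{proof}[Proof that $\sum_{u\in\cD}e^{-4\Lambda(u)}\le1$]
We have $\sum_{j\ge0}e^{-4j}\le2$ and $\sum_k(1+|k|/K)^{-4}\le2K$. Also
\[
\sum_{z\in\Z+\ii\Z}(1+|z|)^{-4}\le1+\sum_{l\ge1}8l(1+l)^{-4}\le3 .
\]
Summing over all descriptions gives at most
\[
\sum_{m\ge0}\sum_{K\ge1}e^{-4m-4K}\prod_k\big(1+6e^{-4}(1+|k|/K)^{-4}\big)
\le\sum_{m\ge0}\sum_{K\ge1}e^{-4m-3K}\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Constants here depend only on $p,q,B$. Put
\[
\alpha_k=K^{2p+1}|u_k|^2,\qquad\beta_k=K^{2q+1}w_k .
\]
If $p>0$, then $\sum_{|k|>K}(|k|/K)^{2p}\alpha_k\le BK$. If $p=-1/2$, then
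$\alpha_k\le B$ for all $k$. The same statements hold for $\beta$ and $q$. Let
$S=\{|k|\le K\}\cup S'$, where $S'=\{|k|>K:\alpha_k\vee\beta_k>1\}$ if $p,q>0$,
and $S'=\emptyset$ otherwise.

\paragraph{Two estimates}
In every case,
\begin{equation}\label{eq:outside}
\sum_{k\notin S}\alpha_k\beta_k\lesssim K,
\end{equation}
because outside $S$ one of the two factors is bounded and the other has sum at
most $BK$. We also claim that
\begin{equation}\label{eq:inside}
\sum_{k\in S}\big\{1+\log(1+|k|/K)+\log(1+\alpha_k)+\log(1+\beta_k)\big\}\lesssim K .
\end{equation}
For $k\in S'$, the summand is $\lesssim(|k|/K)^{2(p\wedge q)}(\alpha_k+\beta_k)$,
and these quantities have sum at most $2BK$. For $|k|\le K$ and $p>0$,
\[
\log(1+\alpha_k)\le K(1+|k|)^{2p}|u_k|^2+2p\log\frac{K+1}{1+|k|},
\]
and the sum of the right-hand side is at most $BK+4p(K+1)$. For $p=-1/2$ each
term $\log(1+\alpha_k)$ is bounded. The terms in $\beta_k$ are treated in the
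same way, and \eqref{eq:inside} follows. In particular $\#S\lesssim K$.

\paragraph{Rounding}
Let $m$ and $j_k$ be the smallest nonnegative integers such that
$2^m\ge K^{p+1/2}$ and $4^{j_k}\ge\beta_k$. For $k\in S$, let $z_k$ be obtained
by rounding the real and imaginary parts of $2^{m+j_k}u_k$ towards zero. These
data describe a sequence $u^*\in\cD$. We have
\[
m\lesssim K,\qquad4^{j_k}\le4(1+\beta_k),\qquad|z_k|^2\le16\alpha_k(1+\beta_k),
\]
so \eqref{eq:inside} gives $\Lambda(u^*)\lesssim K$. For $k\in S$,
$|u_k-u_k^*|^2\le2\cdot4^{-j_k}K^{-2p-1}$. This yields the bound on
$|u_1-u_1^*|$, and also $w_k|u_k-u_k^*|^2\le2K^{-2p-2q-2}$. By
\eqref{eq:outside},
\[
\sum_kw_k|u_k-u_k^*|^2\le K^{-2p-2q-2}\Big(2\#S+\sum_{k\notin S}\alpha_k\beta_k\Big)
\lesssim K^{-2p-2q-1}.\qedhere
\]
\end{proof}

\end{document}
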